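# A short Baire category proof of the Panagiotopoulos–Shani ergodicity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Panagiotopoulos and Shani proved that the Bernoulli shift of a locally finite, $(n+1)$-free permutation group is generically ergodic with respect to injectively labelled structures of algebraic dimension at most $n$. Their proof uses forcing, choiceless symmetric models, and a theory of supports in those models. We give a short proof from the Baire category theorem and Neumann's separation lemma. A zero–one law for two stabilizers replaces the theory of supports. The proof also shows that local finiteness is unnecessary.

## 1. The theorem

Let $P$ be a closed subgroup of $\mathrm{Sym}(\mathbb N)$. It acts on $X=\mathbb R^{\mathbb N}$ by $(gx)(a)=x(g^{-1}a)$. Let $E(P)$ be the orbit equivalence relation, and let $E_{\rm inj}(P)$ be its restriction to the comeager invariant set $\mathrm{Inj}$ of injective sequences. An equivalence relation $E$ is *generically $E'$-ergodic* if every Baire measurable homomorphism from $E$ to $E'$ maps a comeager set into one $E'$-class.

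For finite $F\subseteq\mathbb N$, let $P_F$ be the pointwise stabilizer of $F$, and put
$$[F]=[F]_P=\{a\in\mathbb N: \text{the orbit } P_F\,a \text{ is finite}\}.$$
The group $P$ is *locally finite* if all these sets are finite. It is *$(n+1)$-free* if for every finite $F$ there are $g_0,\dots,g_n\in P$ with
$$[g_iF]\cap\Big[\bigcup_{j\ne i}g_jF\Big]=\emptyset\qquad\text{for all } i\le n. \tag{1}$$

Fix a countable language $\mathcal L$. An element $b$ of an $\mathcal L$-structure is *algebraic* over a tuple $\bar c$ if it is one of finitely many solutions of a first-order formula $\varphi(v,\bar c)$. The structure has *dimension at most $n$* if, among any $n+1$ elements, one is algebraic over the others. We may allow repetitions among these elements, since a repeated element is trivially algebraic over the others. Likewise, a permutation group $Q$ has dimension at most $n$ if every $(n+1)$-element set $A\subseteq\mathbb N$ contains some $a\in[A\setminus\{a\}]_Q$.

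A *labelled structure* is a pair $(y,\mathcal N)$, where $y\in\mathrm{Inj}$ and $\mathcal N$ is an $\mathcal L$-structure on $\mathbb N$. These pairs form a Polish space in the usual way. Write $(y,\mathcal N)\simeq(y',\mathcal N')$ if there is an isomorphism $\pi\colon\mathcal N\to\mathcal N'$ with $y'\circ\pi=y$.

**Theorem.** *Let $n\ge0$, and let $P\le\mathrm{Sym}(\mathbb N)$ be closed and $(n+1)$-free. Let $\sigma$ be an $\mathcal L_{\omega_1,\omega}$-sentence whose models on $\mathbb N$ all have dimension at most $n$. Then $E(P)$ is generically ergodic with respect to $\simeq$ on the labelled models of $\sigma$.*

**Corollary.** *Let $P$ be as above, and let $Q\le\mathrm{Sym}(\mathbb N)$ be closed of dimension at most $n$. Then $E_{\rm inj}(P)$ is generically $E_{\rm inj}(Q)$-ergodic. In particular, it is not Borel reducible to $E_{\rm inj}(Q)$.*

### Previous work

Panagiotopoulos and Shani proved both statements under the additional assumption that $P$ is locally finite [PS, Theorems 20 and 2]. Their proof builds on Shani's symmetric model method [S1]. It is the only previous proof I know of.

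Other methods give neighbouring results.

- Kruckman and Panagiotopoulos [KP] separated the principal examples by classical arguments, for reductions that preserve category.
- Zapletal's pinned cardinals [Z] give Borel non-reducibility for those examples, but not generic ergodicity; see [PS, §§1, 4].
- Allison [A] showed that equality of countable sets of reals reduces to an action of a non-Archimedean Polish group only if the group involves $\mathrm{Sym}(\mathbb N)$. This does not cover the Corollary, since groups of finite dimension can involve $\mathrm{Sym}(\mathbb N)$ [PS, Remark 7].
- Shani's recent simplified criterion [S2] uses forcing and concerns reducibility to the Friedman–Stanley jumps.

### What is new

The proof below works directly with the given homomorphism. It uses no forcing, inner models, absoluteness or supports, and it assumes no result from [PS]. Its main tool is the elementary Lemma 2.

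Local finiteness is not used, so the theorem also covers more groups. For example, let $P$ be the general linear group of a $\mathbb Q$-vector space of countably infinite dimension, acting on the nonzero vectors. Then $[F]=\operatorname{span}(F)\setminus\{0\}$. Thus $P$ is $(n+1)$-free for every $n$, but is not locally finite.

Three ideas are retained from [PS]: using Neumann's lemma, comparing $n+1$ free translates of a label, and using the order of $\mathbb R$ to single out an algebraic element. Step 1 is a special case of Hjorth's orbit continuity lemma ([H]; see also [LP, Lemma 2.5]), which we prove directly. Category arguments that permute coordinates are familiar for the full symmetric group; see for example [DM].

## 2. A zero–one law for two stabilizers

"Almost all" and "almost everywhere" mean "outside a meager set". We use two basic facts about a nonempty open subset $O$ of a Polish space [K, §8].

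- A set with the Baire property that is nonmeager in $O$ contains almost all of some nonempty basic open subset of $O$.
- Hence, if countably many sets with the Baire property cover $O$, then one of them contains almost all of some nonempty basic open subset of $O$. We call this *Baire's pigeonhole principle*.

A *box* is a set $U=\prod_a U_a\subseteq X$, where each $U_a\subseteq\mathbb R$ is nonempty and open, and $U_a=\mathbb R$ for all but finitely many $a$. The box *restricts* the coordinates $a$ with $U_a\ne\mathbb R$. Boxes form a basis of $X$. The left cosets of the subgroups $P_F$ form a basis of $P$.

The only group theory we need is the following classical fact. Its short proof is recalled in the appendix.

**Neumann's lemma** [N]. *Let a group $H$ act on a set, and let $A$ and $K$ be finite subsets. If every point of $A$ has infinite orbit, then $hA\cap K=\emptyset$ for some $h\in H$.*

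**Lemma 1.** *Let $F$ be finite, and let $V,W$ be boxes with $V_a\cap W_a\neq\emptyset$ for all $a\in[F]$. Then $V\cap h^{-1}W\ne\emptyset$ for some $h\in P_F$.*

*Proof.* Let $K$ be a finite set containing $F$ and all coordinates restricted by $V$ or $W$. The group $H=P_{K\cap[F]}$ has finite index in $P_F$, so every point of $K\setminus[F]$ has infinite $H$-orbit. By Neumann's lemma, some $h\in H$ moves $K\setminus[F]$ off $K$.

We need $V_a\cap W_{ha}\ne\emptyset$ for every $a$. If $a\in K\cap[F]$, then $ha=a$ and this is the hypothesis. If $a\in K\setminus[F]$, then $W_{ha}=\mathbb R$. If $a\notin K$, then $V_a=\mathbb R$. ∎

Call a function $u\colon X\to\mathbb R$ *$P_F$-invariant on* a box $U$ if, for each $h\in P_F$,
$$u(hx)=u(x)\quad\text{for almost all }x\in U\cap h^{-1}U.$$
The exceptional set may depend on $h$. This property persists when $U$ shrinks or $F$ grows.

**Lemma 2 (zero–one law).** *Let $F,G$ be finite with $[F]\cap[G]=\emptyset$. If a Baire measurable function $u\colon X\to\mathbb R$ is both $P_F$-invariant and $P_G$-invariant on a box $U$, then $u$ is constant almost everywhere on $U$.*

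*Proof.* It suffices to show that, for each rational $q$, the set $S=\{x:u(x)<q\}$ is meager or comeager in $U$. Otherwise there are boxes $V,W\subseteq U$ such that $S$ contains almost all of $V$, and $X\setminus S$ contains almost all of $W$. Define a box $M\subseteq U$ by
$$M_a=\begin{cases}V_a& \text{if } a\in[F],\\ W_a&\text{otherwise.}\end{cases}$$

For any box $M'\subseteq M$, Lemma 1 gives $h\in P_F$ such that the open set $M'\cap h^{-1}V$ is nonempty. Almost all $x$ in this set satisfy $u(x)=u(hx)<q$. So $S$ is nonmeager in every box $M'\subseteq M$, and hence is comeager in $M$.

But $M_a=W_a$ for all $a\in[G]$. The same argument with $G$ and $W$ therefore shows that $X\setminus S$ is comeager in $M$, a contradiction. ∎

## 3. Proof of the theorem

Let $x\mapsto\big((y_k(x))_{k\in\mathbb N},\,\mathcal N(x)\big)$ be a Baire measurable homomorphism from $E(P)$ to $\simeq$ on the labelled models of $\sigma$. Transport $\mathcal N(x)$ along the injection $k\mapsto y_k(x)$. This gives a structure $\mathcal B(x)$, of dimension at most $n$, on the set of labels
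$$B(x)=\{y_k(x):k\in\mathbb N\}\subseteq\mathbb R.$$
Two labelled structures are equivalent exactly when their transported structures are equal. So
$$\mathcal B(gx)=\mathcal B(x)\qquad\text{for all } g\in P,\ x\in X,$$
and we must show that $\mathcal B(x)$ is constant almost everywhere.

**Measurability.** All sets used below have the Baire property, for two reasons. First, $(x,g)\mapsto y_k(gx)$ is Baire measurable, because $(x,g)\mapsto(gx,g)$ is a homeomorphism of $X\times P$. Second, let $v_1,\dots,v_m\colon X\to\mathbb R$ be Baire measurable. The statement "$v_1(x),\dots,v_m(x)$ lie in $B(x)$ and satisfy $\varphi$ in $\mathcal B(x)$" is the countable disjunction, over $\bar k\in\mathbb N^m$, of the statements "$v_j(x)=y_{k_j}(x)$ for all $j$, and $\mathcal N(x)\models\varphi(\bar k)$". Each of these defines a set with the Baire property, since first-order satisfaction is Borel.

Fix one label function $u=y_l$ and a box $O$. In Steps 1 and 2 we find a box inside $O$ on which $u$ is constant almost everywhere.

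**Step 1: $u$ is $P_F$-invariant on some box $U\subseteq O$, for some finite $F$.**

For every $(x,g)\in O\times P$ we have $u(x)\in B(x)=B(gx)$, so $u(x)=y_k(gx)$ for some $k$. Baire's pigeonhole principle gives a single $k$, a box $U\subseteq O$, a finite set $F$ and a left coset $C$ of $P_F$ such that
$$u(x)=y_k(gx)\quad\text{for almost all }(x,g)\in U\times C.$$
Let $h\in P_F$, and substitute $(hx,gh^{-1})$ for $(x,g)$. This substitution is a homeomorphism, and $Ch=C$. Therefore
$$u(hx)=y_k(gx)\quad\text{for almost all }(x,g)\in h^{-1}U\times C.$$
So $u(hx)=u(x)$ for almost all $(x,g)\in(U\cap h^{-1}U)\times C$. It follows that $u(hx)=u(x)$ for almost all $x\in U\cap h^{-1}U$: otherwise the equation would fail almost everywhere on a box $U'\subseteq U\cap h^{-1}U$, and hence almost everywhere on $U'\times C$.

**Step 2: $u$ is constant almost everywhere on some box inside $U$.**

Enlarge $F$ so that it contains the coordinates restricted by $U$. Choose $g_0,\dots,g_n$ as in (1), and put
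$$u_j(x)=u(g_j^{-1}x).$$
Since $P_{g_jF}=g_jP_Fg_j^{-1}$, the function $u_j$ is $P_{g_jF}$-invariant on $g_jU$. The box $g_jU$ restricts only coordinates in $g_jF$, and these sets are pairwise disjoint by (1). Hence $\bigcap_j g_jU$ is nonempty.

For every $x$ we have $u_j(x)\in B(g_j^{-1}x)=B(x)$. So one of $u_0(x),\dots,u_n(x)$ is algebraic over the others in $\mathcal B(x)$. A point of a finite set of reals can be isolated by a rational interval. Thus there are an index $i$, a formula $\varphi$ and a rational interval $I$ such that
$$u_i(x)\text{ is the only }b\in B(x)\cap I\text{ with }\ \mathcal B(x)\models\varphi\big(b,(u_j(x))_{j\ne i}\big). \tag{2}$$
There are countably many triples $(i,\varphi,I)$. By Baire's pigeonhole principle, a single triple satisfies (2) for almost all $x$ in some box $V\subseteq\bigcap_j g_jU$.

Put $G=\bigcup_{j\ne i}g_jF$, and let $h\in P_G$. For almost all $x\in V\cap h^{-1}V$:

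- statement (2) holds at both $x$ and $hx$;
- the structures $\mathcal B(hx)$ and $\mathcal B(x)$ are equal;
- the parameters $u_j(hx)$ and $u_j(x)$ are equal for each $j\ne i$, since $h\in P_{g_jF}$.

By the uniqueness in (2), $u_i(hx)=u_i(x)$ for these $x$. So on $V$ the function $u_i$ is $P_G$-invariant as well as $P_{g_iF}$-invariant. By (1) and Lemma 2, $u_i$ is constant almost everywhere on $V$. Hence $u$ is constant almost everywhere on the box $g_i^{-1}V\subseteq U$.

**Step 3: $\mathcal B(x)$ is constant almost everywhere.**

Since $O$ was arbitrary, the boxes on which $y_l$ is constant almost everywhere have dense open union. By second countability, countably many of them have the same union. So each $y_l$ takes only countably many values on a comeager set. Consequently there is a countable $D\subseteq\mathbb R$ with $B(x)\subseteq D$ for almost all $x$.

For such $x$, the structure $\mathcal B(x)$ is determined by the truth values of the countably many statements
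$$\text{“}\bar d\text{ lies in }B(x)\text{ and }\mathcal B(x)\models\psi(\bar d)\text{”},$$
where $\bar d$ is a tuple from $D$ and $\psi$ is atomic. Each truth value is a $P$-invariant Baire measurable function of $x$. Condition (1) with $F=\emptyset$ gives $[\emptyset]=\emptyset$. So Lemma 2, with $F=G=\emptyset$ and $U=X$, shows that each truth value is constant almost everywhere. Hence so is $\mathcal B(x)$. ∎

## 4. Proof of the corollary

Let $\mathcal N$ be the structure on $\mathbb N$ with one relation for each $Q$-orbit of finite tuples. Since $Q$ is closed, $\mathrm{Aut}(\mathcal N)=Q$. Hence $(y,\mathcal N)\simeq(y',\mathcal N)$ if and only if $y\mathrel{E_{\rm inj}(Q)}y'$.

If $\bar c$ enumerates a finite set $A$, and $R$ is the orbit of $(a,\bar c)$, then $R(v,\bar c)$ defines the set $Q_A\,a$. Thus every element of $[A]_Q$ is algebraic over $\bar c$, and $\mathcal N$ has dimension at most $n$.

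Let $y$ be a Baire measurable homomorphism from $E_{\rm inj}(P)$ to $E_{\rm inj}(Q)$. Extend it by a constant on the meager invariant set $X\setminus\mathrm{Inj}$. Apply the Theorem to $x\mapsto(y(x),\mathcal N)$, with $\sigma$ a Scott sentence of $\mathcal N$. It shows that $y$ maps a comeager set into one $Q$-orbit.

Finally, every orbit $Pz$ is meager, since it lies in $\bigcup_a\{x:x(0)=z(a)\}$. So $y$ is not a reduction. ∎

## 5. Comparison with the original proof

| Ingredient of [PS] | In this proof |
|---|---|
| Cohen forcing, absolute classifications, and the translation of ergodicity into definability in a symmetric model (Lemma 15) | Not needed |
| Definable supports, obtained from hereditary ordinal definability (Fact 13) | The substitution in Step 1 |
| The support lemma (Lemma 21), mutual genericity (Fact 22), and least supports | Lemmas 1 and 2 |
| Absoluteness of the dimension bound | Not needed |
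| Local finiteness of $P$ | Not needed |

The saving goes beyond replacing forcing by category. The original proof first shows that every real of the symmetric model is determined by a least finite set of coordinates, and then compares these sets for different reals. Here we never determine which coordinates a function depends on. We only observe that one function is locally invariant under two stabilizers, and apply Lemma 2. The mixed box $M$ in that lemma makes sense whether or not $[F]$ is finite, which is why local finiteness disappears.

## Appendix: proof of Neumann's lemma

This is the standard induction on $|A|$, for all finite $K$ at once. The case $A=\emptyset$ is trivial. Otherwise pick $a\in A$ and $c\in Ha\setminus K$. For each $b\in K\cap Ha$, choose $t_b\in H$ with $t_bb=c$. By induction, some $h\in H$ moves $A\setminus\{a\}$ off the finite set $K\cup\bigcup_b t_b^{-1}K$. If $ha\notin K$, then $h$ works. If $ha=b\in K$, then $t_bh$ works. ∎
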